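\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\Y{\mathbb{Y}}
\def\cN{\mathcal{N}}
\def\lam{\lambda}
\def\eps{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pl}{\mathrm{Pl}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\TV}{\mathrm{TV}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\begin{document}
\title{Lebesgue spectrum for random orderings of the Young graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ordering of the removable boxes of every integer partition defines a transformation of infinite Young tableaux that preserves the Plancherel measure. Vershik asked for the spectral type of the adic transformation of the Young graph. We show that for almost every ordering the spectrum has a Lebesgue component of infinite multiplicity. The proof combines a moment calculation with a minor arc estimate for the dimensions of neighbouring partitions.
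\end{abstract}

\maketitle

\section{Introduction}

The \emph{Young graph} has the integer partitions as its vertices, with an edge $\mu\nearrow\lam$ when the diagram of $\lam$ is obtained from that of $\mu$ by adding a box. We then call $\mu$ a \emph{lower cover} of $\lam$. Let $\Y_n$ be the set of partitions of $n$, and let $d_\lam$ be the number of paths from the empty partition to $\lam$. These numbers satisfy the classical identities
\[
\sum_{\mu:\,\mu\nearrow\lam}d_\mu=d_\lam,\qquad
\sum_{\lam:\,\mu\nearrow\lam}d_\lam=(|\mu|+1)d_\mu,\qquad
\sum_{\lam\in\Y_n}d_\lam^2=n!\,.
\]
Thus $p(\mu,\lam)=d_\lam/(|\lam|d_\mu)$ defines a Markov chain $\emptyset=\lam_0\nearrow\lam_1\nearrow\cdots$, the \emph{Plancherel growth process}, in which $\lam_n$ has law $\Pl(\lam)=d_\lam^2/n!$. Let $X$ be the space of infinite paths, equipped with the law of this chain.

An \emph{ordering} $\omega$ is a choice of a linear order on the lower covers of each partition. It orders the $d_\lam$ paths ending at $\lam$, by comparing two paths at the highest level where they differ. The \emph{adic transformation} $T_\omega$ replaces the shortest non-maximal initial segment of an infinite path by its successor. This is a measure-preserving automorphism of $X$, and we write $Uf=f\circ T_\omega^{-1}$ for the associated unitary operator.

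Vershik showed that every ergodic automorphism is an adic transformation of some graded graph~\cite{V81}, and proposed to study those that come from classical graphs. In~\cite{V10} he asks for the type of the spectrum for the Pascal graph, its multidimensional analogues and the Young graph, where he expects continuous spectrum. For the Pascal graph, M\'ela and Petersen~\cite{MP} ask whether the spectrum is singular. To our knowledge, absolutely continuous spectrum has not been found on any of these graphs, with any ordering. Lebesgue components do occur in the examples of Mathew and Nadkarni~\cite{MN} and in the Rudin--Shapiro system~\cite{Q}, where they come from exact algebraic identities. Randomness alone need not produce them: Bourgain~\cite{B} proved that Ornstein's random rank one transformations almost surely have singular spectrum.

We determine the absolutely continuous spectrum of $T_\omega$ for a typical $\omega$. Its spectral measures are limits of squared exponential sums over paths. For a fixed frequency $\theta$, a random ordering attaches an independent family of phases to each vertex, so these sums resemble the partition function of a directed polymer. Two independent Plancherel paths rarely meet, which suggests the second moment method of the weak disorder regime~\cite{Bo}.

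The obstruction is arithmetic. If $\theta d_\mu$ is close to an integer for most lower covers $\mu$ of $\lam$, then reordering them has little effect, and the phases at $\lam$ are not random. Such $\theta$ form the \emph{major arcs} of $\lam$. Our proof has three steps. We show that the major arcs of a typical partition have very small measure. We remove them, vertex by vertex, at a small cost in $L^2$. On the remaining minor arcs we estimate moments uniformly in $\theta$.

\subsection{Main results}

Choose the orders at the different vertices independently and uniformly at random. This is the usual probability measure on the orderings of a graded graph; see~\cite{BKY,FPS}.

\begin{theorem}\label{thmMain}
For almost every ordering $\omega$, the absolutely continuous part of $U$ has Lebesgue spectrum of infinite multiplicity. That is, it is unitarily equivalent to a countably infinite direct sum of bilateral shifts.
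\end{theorem}

In particular, almost every $T_\omega$ is not rigid, and it has infinite rank, since rank bounds spectral multiplicity~\cite{C}.

Theorem~\ref{thmMain} follows from a more precise statement. Let $b_\lam$ be the indicator function of the set of paths that begin with the minimal path to $\lam$, normalized in $L^2(X)$. Write $\T=\mathbb R/\mathbb Z$ and $e(\theta)=e^{2\pi i\theta}$. Define a complex measure $\sigma_{x,y}$ on $\T$ by
\[
\int_\T e(h\theta)\,d\sigma_{x,y}(\theta)=\langle U^hb_x,b_y\rangle\qquad(h\in\mathbb Z).
\]

\begin{theorem}\label{thmTV}
Let $(x,y)$ be a random pair in $\Y_n\times\Y_n$, independent of $\omega$, with both marginals equal to $\Pl$. Then, as $n\to\infty$,
\[
\E\,\big\|\sigma_{x,y}-\one_{x=y}\Leb\big\|_{\TV}\to0 .
\]
\end{theorem}

The normalized indicator function of any tableau of shape $x$ is $U^jb_x$ for some $j$. So the spectral measure of a typical large tableau is close to Lebesgue measure in total variation.

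The bound on the major arcs comes from the following fact, which does not involve the ordering. Call $\lam$ \emph{$k$-free} if there is no relation $a_1d_{\mu_1}+\dots+a_jd_{\mu_j}=0$ with $1\le j\le k$, distinct lower covers $\mu_i$ of $\lam$, and integers $0<|a_i|\le k$.

\begin{theorem}\label{thmFree}
For all fixed $k$ and $A$, a Plancherel random partition of $n$ is $k$-free with probability $1-O(n^{-A})$.
\end{theorem}

\subsection{Remarks and extensions}

Our results fall short of a complete answer to Vershik's question in two ways. They concern almost every ordering, and so do not cover a prescribed one such as the ordering of removable boxes by row. They also do not describe the singular part of the spectrum.

\begin{question}
Does Theorem~\ref{thmMain} hold for the ordering by rows?
\end{question}

\begin{question}
Is the singular continuous part of $U$ trivial for almost every $\omega$?
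\end{question}

\subsection{Organization and notation}

In Section~\ref{secTransfer} we express spectral measures through exponential sums. In Section~\ref{secArcs} we prove Theorem~\ref{thmFree} and construct cutoffs that remove the major arcs. Section~\ref{secMoments} contains the moment estimates, and Section~\ref{secProof} proves Theorems~\ref{thmMain} and~\ref{thmTV}.

For a path $\gamma$ from $\mu$ to $\lam$, the product of its transition probabilities is
\begin{equation}\label{eqCentral}
p(\gamma)=\frac{d_\lam\,|\mu|!}{d_\mu\,|\lam|!}\,,
\end{equation}
which depends only on the endpoints. We write $P(\mu,\lam)$ for the sum of $p(\gamma)$ over all such paths. There are at most $(|\lam|-|\mu|)!$ of them. The number of lower covers of $\lam$ is denoted $K_\lam$. It equals the number of distinct parts, so $K_\lam\le\sqrt{2|\lam|}$. Two distinct partitions have at most one lower cover in common.

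Norms of vector-valued functions of $\theta$ are taken in $L^2(\T;\ell^2(\Y_m))$. We write $\E_\omega$ for expectation over the ordering alone.

\section{Transfer matrices}\label{secTransfer}

In this section we write spectral measures as limits of matrix Riesz products, as is done for substitutions in~\cite{Q,BS}. The ordering is arbitrary here.

For an edge $\mu\nearrow\lam$, let $o(\mu,\lam)$ be the sum of $d_{\mu'}$ over the lower covers $\mu'$ of $\lam$ that precede $\mu$. For a path $\gamma$, let $o(\gamma)$ be the sum of these offsets along its edges. If $\gamma$ runs from $\emptyset$ to $\lam$, then $o(\gamma)\in\{0,\dots,d_\lam-1\}$ is its rank among such paths, and the normalized indicator function of its cylinder is $U^{o(\gamma)}b_\lam$. Hence the functions $U^jb_\lam$ with $\lam\in\Y_m$ and $0\le j<d_\lam$ are orthonormal, and
\begin{equation}\label{eqRefine}
b_\mu=\sum_{\lam:\,\mu\nearrow\lam}\sqrt{p(\mu,\lam)}\;U^{o(\mu,\lam)}b_\lam .
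\end{equation}

Let $M_m(\theta)$ be the $\Y_m\times\Y_{m-1}$ matrix with entries $\sqrt{p(\mu,\lam)}\,e(\theta o(\mu,\lam))$ on the edges and zeros elsewhere. For $x\in\Y_n$ and $N>n$ put
\[
\Psi^x_N(\theta)=M_N(\theta)\cdots M_{n+1}(\theta)\,\delta_x .
\]

\begin{lemma}\label{lemWeak}
We have $\|\Psi_N^x\|=1$. The measures $\langle\Psi_N^x(\theta),\Psi_N^y(\theta)\rangle\,d\theta$ converge weakly to $\sigma_{x,y}$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Write $\Psi_N^x(\lam,\theta)=\sum_{0\le j<d_\lam}a^x_\lam(j)e(j\theta)$. By~\eqref{eqRefine} we have $b_x=\sum_{\lam,j}a^x_\lam(j)U^jb_\lam$, which gives the first claim. In particular the measures have total variation at most $1$.

Fix $h$. The terms of this expansion with $0\le j+h<d_\lam$ contribute exactly
\[
\int e(h\theta)\langle\Psi_N^x(\theta),\Psi_N^y(\theta)\rangle\,d\theta
\]
to $\langle U^hb_x,b_y\rangle$. The sum of the other terms has squared norm at most
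\[
|h|\,\|b_x\|_\infty^2\sum_{\lam\in\Y_N}\frac{d_\lam}{N!}\le |h|\,\|b_x\|_\infty^2\sqrt{\frac{|\Y_N|}{N!}}\to0 .\qedhere
\]
\end{proof}

Multiplying by a cutoff creates frequencies outside $[0,d_\lam)$, and the matrices $M_m$ then no longer preserve norms. The next lemma shows that the loss is polynomial, however many matrices are applied.

\begin{lemma}\label{lemOverlap}
Let $R\ge1$. Suppose that, for each $\mu\in\Y_m$, the trigonometric polynomial $\kappa(\mu,\cdot)$ has its frequencies in $[-Rd_\mu,Rd_\mu]$. Then for all $N\ge m$,
\[
\|M_N\cdots M_{m+1}\kappa\|^2\le 5Rm^2\|\kappa\|^2 .
\]
\end{lemma}

\begin{proof}
The coordinate at $\lam\in\Y_N$ is $\sum_\gamma\sqrt{p(\gamma)}\,e(\theta o(\gamma))\kappa(\mu_\gamma,\theta)$, summed over the paths $\gamma$ from a vertex $\mu_\gamma\in\Y_m$ to $\lam$. The intervals $[o(\gamma),o(\gamma)+d_{\mu_\gamma})$ are disjoint.

Consider the paths with $2^i\le d_{\mu_\gamma}<2^{i+1}$. Their offsets are $2^i$-separated, and a frequency $j$ can occur in the term of $\gamma$ only if $|j-o(\gamma)|\le R2^{i+1}$. So $j$ occurs for at most $4R+1$ of them. Since $d_\mu\le m!$, there are at most $m^2$ values of $i$. Apply the Cauchy--Schwarz inequality to each Fourier coefficient and sum over $\lam$, using that $p(\gamma)$ sums to $1$ over the paths from $\mu$ to level $N$.
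\end{proof}

\section{The major arcs}\label{secArcs}

Call $\lam\in\Y_m$ \emph{regular} if
\begin{enumerate}
\item $K_\lam\ge m^{0.45}$;
\item $\lam$ is $40$-free;
\item $P(\lam,\Lambda)\le m^{-2}$ for every $\Lambda\in\Y_{m+24}$.
\end{enumerate}
Define
\[
\varphi_\lam(\theta)=\frac1{K_\lam}\sum_{\mu\nearrow\lam}e(\theta d_\mu),\qquad
\chi_\lam(\theta)=\one_{\lam\text{ regular}}\prod_{h=1}^4\big(1-|\varphi_\lam(h\theta)|^{40}\big)^m .
\]
The cutoff $\chi_\lam$ does not depend on $\omega$. It takes values in $[0,1]$, and it is a trigonometric polynomial of degree at most $200md_\lam$. The goal of this section is to show that it is usually close to $1$.

\begin{lemma}\label{lemCutoff}
We have $\sum_{\lam\in\Y_m}\Pl(\lam)\int_\T(1-\chi_\lam)\,d\theta=O(m^{-8})$.
\end{lemma}

\subsection{Outline and preliminaries}

The main work is in Theorem~\ref{thmFree}. We will condition on all but the last $s$ steps of the growth process, for a large constant $s$. A relation between dimensions then becomes an equation in the contents of the last $s$ boxes, and we show that this equation has few integer solutions.

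We use three known facts. First, Vershik and Kerov~\cite{VK} proved that there is $c>0$ such that, for large $m$,
\begin{equation}\label{eqVK}
\max_{\lam\in\Y_m}\Pl(\lam)\le e^{-c\sqrt m}.
\end{equation}
Second, by the Robinson--Schensted correspondence, the first row of $\lam_m$ has length at least $L$ with probability at most $\binom mL/L!\le(e^2m/L^2)^L$. The same holds for the first column.

Third, let $c(\square)$ be the content of a box, that is, its column index minus its row index. Put
\[
v(t)=1-t^{-2},\qquad H_\lam(u)=u\prod_{\square\in\lam}v(u-c(\square)).
\]
The product telescopes to $\prod_i(u-x_i)/\prod_j(u-y_j)$, where the $x_i$ and $y_j$ are the contents of the addable and removable boxes. Kerov's formula for the cotransition probabilities~\cite{K} states that if $\mu$ is obtained from $\lam$ by removing a box of content $y$, then
\begin{equation}\label{eqKerov}
\operatorname*{Res}_{u=y}H_\lam(u)=-|\lam|\,d_\mu/d_\lam .
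\end{equation}

The next lemma allows us to replace the growth process by counting measure.

\begin{lemma}\label{lemSegment}
Fix $s$, let $m\ge s$, and let $\gamma=(\lam_{m-s},\dots,\lam_m)$ be a segment of the growth process. For all $\tau>0$,
\[
\P(p(\gamma)>\tau)=O_s(m^{-s/2}/\tau).
\]
\end{lemma}

\begin{proof}
By~\eqref{eqCentral}, a given segment $\gamma$ from $\nu$ to $\lam$ has probability
\[
\Pl(\nu)p(\gamma)=\Pl(\lam)\,\frac{(m-s)!}{m!\,p(\gamma)} .
\]
At most $(2m)^{s/2}$ segments end at each $\lam$. Sum over those with $p(\gamma)>\tau$.
\end{proof}

\subsection{Two counting lemmas}

Let $y_1,\dots,y_k$ be distinct integers in $[-L,L]$. Let $I$ be a set of at least $L$ integers in $[-L,L]$, each at distance at least $2$ from every $y_i$. Let $c_1,c_2,\dots$ be independent and uniform on $I$. The bounds in this subsection are uniform in the $y_i$ and in $I$, and we may assume that $L$ is large.

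\begin{lemma}\label{lemTwo}
Let $w(c)=v(y_1-c)/v(y_2-c)$. For every $B$ there is $t$ such that
\[
\max_\rho\,\P\big(w(c_1)\cdots w(c_t)=\rho\big)=O(L^{-B}).
\]
\end{lemma}

\begin{proof}
For a positive rational $r$, let $h(r)$ be the product of its numerator and denominator in lowest terms. The function $w$ is a non-constant rational function of degree at most $4$, and there are $O(\sqrt L\log L)$ positive rationals with $h(r)\le\sqrt L$. Hence
\begin{equation}\label{eqLow}
\P\big(h(w(c_l))\le\sqrt L\big)\le L^{-1/3}.
\end{equation}
Also, $h(w(c))$ divides a product of eight nonzero integers, each of the form $c-y_i$ or $c-y_i\pm1$. In particular $h(w(c))\le L^9$, so we may assume $h(\rho)\le L^{9t}$.

Put $r_l=\rho^{-1}w(c_1)\cdots w(c_l)$ and $g_l=\gcd\big(h(r_{l-1}),h(w(c_l))\big)$. Comparing the exponents of each prime gives
\[
h(r_l)\ge h(r_{l-1})\,h(w(c_l))/g_l^2 .
\]
So $r_t=1$ implies $\prod_lg_l^2\ge\prod_lh(w(c_l))$. In that case, either the event in~\eqref{eqLow} occurs for at least $t/2$ indices, or $\prod_lg_l\ge L^{t/8}$. Since $g_l\le L^9$, the second alternative forces $g_l\ge L^{1/16}$ for at least $t/144$ indices.

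If $g_l\ge L^{1/16}$, then one of the eight linear factors is divisible by a divisor $D\ge L^{1/128}$ of $h(r_{l-1})$. The integer $h(r_{l-1})\le L^{18t}$ has $L^{o(1)}$ divisors. Therefore
\[
\P\big(g_l\ge L^{1/16}\mid c_1,\dots,c_{l-1}\big)\le L^{-1/200}.
\]
A union bound over sets of indices gives $\P(r_t=1)\le2^t(L^{-t/6}+L^{-t/28800})$.
\end{proof}

We pass from two terms to $k$ terms by duplicating variables, a standard decoupling device (see for instance~\cite{CTV}).

\begin{lemma}\label{lemMany}
For every $k$ and $B$ there is $s_0$ such that, for $s\ge s_0$ and uniformly in nonzero real numbers $\beta_1,\dots,\beta_k$,
\[
\P\Big(\sum_{i=1}^k\beta_i\prod_{j=1}^sv(y_i-c_j)=0\Big)=O(L^{-B}).
\]
\end{lemma}

\begin{proof}
It suffices to treat one value of $s$, since additional variables can be conditioned on and absorbed in the $\beta_i$. We use induction on $k$. For $k=1$ the probability is zero.

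For $k>1$, split the variables into two blocks $\mathbf a$ and $\mathbf c$. Take the first long enough for the case of $k-1$ terms with exponent $2B$, and the second long enough for Lemma~\ref{lemTwo} with exponent $2B$. Write $V_i$ for the product of $v(y_i-c_j)$ over a block. Let $q$ be the probability in question, and let $\mathbf c'$ be an independent copy of $\mathbf c$.

By the Cauchy--Schwarz inequality, the equation holds for both $(\mathbf a,\mathbf c)$ and $(\mathbf a,\mathbf c')$ with probability at least $q^2$. Eliminating the last term then gives
\[
\sum_{i<k}\beta_i\left(\frac{V_i(\mathbf c)}{V_k(\mathbf c)}-\frac{V_i(\mathbf c')}{V_k(\mathbf c')}\right)V_i(\mathbf a)=0 .
\]
By Lemma~\ref{lemTwo}, some bracket vanishes with probability $O(L^{-2B})$. If none does, the equation has conditional probability $O(L^{-2B})$ by induction. Hence $q^2=O(L^{-2B})$.
\end{proof}

\subsection{Bounding the major arcs}

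\begin{proof}[Proof of Theorem~\ref{thmFree}]
Put $L=\lceil3\sqrt n\rceil$ and $B=k+4A$. Choose $s\ge2B$ so large that Lemma~\ref{lemMany} applies, with exponent $B$, to any number of terms up to $k$ and at least $s/2$ variables. Let $\gamma$ be the segment from $\nu=\lam_{n-s}$ to $\lam=\lam_n$. Outside an event of probability $O(n^{-A})$, all contents of $\lam$ lie in $[-L,L]$ and, by Lemma~\ref{lemSegment}, $p(\gamma)\le n^{A-s/2}$.

Fix $\nu$. The segment is determined by the contents $c_1,\dots,c_s$ of its boxes. We count the sequences for which $\lam$ is not $k$-free and has all its contents in $[-L,L]$. There are $O(L^k)$ choices for the coefficients $a_i$ of a relation and the contents $y_i$ of the removed boxes. Fix these, and let $J$ be the set of indices $j$ with $|c_j-y_i|\le1$ for some $i$. There are $O(1)$ choices for $J$ and $(c_j)_{j\in J}$, which we also fix.

If $|J|>s/2$, there are $O(L^{s/2})=O(L^{s-B})$ ways to complete the sequence. Otherwise write
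\[
H_\lam(u)=F(u)\prod_{j\notin J}v(u-c_j),\qquad F(u)=H_\nu(u)\prod_{j\in J}v(u-c_j).
\]
The factors with $j\notin J$ are holomorphic and nonzero at each $y_i$, where $H_\lam$ has a simple pole. So if there is any completion, the fixed function $F$ has a simple pole at each $y_i$. By~\eqref{eqKerov}, the relation reads
\[
\sum_i\Big(a_i\operatorname*{Res}_{u=y_i}F(u)\Big)\prod_{j\notin J}v(y_i-c_j)=0,
\]
and its coefficients are nonzero. By Lemma~\ref{lemMany} it has $O(L^{s-B})$ solutions.

In total there are $O(L^{s+k-B})=O(n^{s/2-2A})$ sequences. Those with $p(\gamma)\le n^{A-s/2}$ have total conditional probability $O(n^{-A})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemCutoff}]
We first check that $\lam_m$ is regular with probability $1-O(m^{-8})$. At most $(m+1)^{2m^{0.45}}$ partitions of $m$ have fewer than $m^{0.45}$ distinct parts, so~\eqref{eqVK} handles condition (1). Theorem~\ref{thmFree} handles condition (2). If condition (3) fails, then with conditional probability at least $m^{-2}$ the next $24$ steps form a segment with $p(\gamma)>m^{-2}/24!$. By Lemma~\ref{lemSegment}, condition (3) therefore fails with probability $O(m^2\cdot m^{-12}\cdot m^2)=O(m^{-8})$.

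Now let $\lam$ be regular. Two sums of twenty of the numbers $d_\mu$ agree only if they involve the same multiset of lower covers. Hence $\int|\varphi_\lam|^{40}\le20!\,K_\lam^{-20}=O(m^{-9})$. The lemma follows, because $1-\chi_\lam(\theta)\le m\sum_{h=1}^4|\varphi_\lam(h\theta)|^{40}$.
\end{proof}

\section{Moments on the minor arcs}\label{secMoments}

From now on $n$ is large and $N>n$. For a path $\gamma$ from level $n$ to level $N$, and for $x\in\Y_n$, put
\[
z(\gamma)=\prod_{(\mu\nearrow\lam)\in\gamma}\chi_\lam(\theta)\,e(\theta o(\mu,\lam)),\qquad
\psi_N^x(\lam,\theta)=\sum_{\gamma:\,x\to\lam}\sqrt{p(\gamma)}\,z(\gamma).
\]
Equivalently, $\psi^x_n=\delta_x$ and $\psi^x_m=\chi M_m\psi^x_{m-1}$, where $\chi$ acts diagonally. The result of this section is the following.

\begin{lemma}\label{lemMoments}
For all $x,y\in\Y_n$, $N>n$, $\lam\in\Y_N$ and $\theta\in\T$,
\begin{align}
\E_\omega|\psi^x_N(\lam,\theta)|^2&\le2P(x,\lam),\label{eqFirst}\\
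\E_\omega|\langle\psi^x_N(\theta),\psi^y_N(\theta)\rangle|^2&\le\one_{x=y}+\eta_N(x,y).\label{eqSecond}
\end{align}
Here $\eta_N$ does not depend on $\theta$. For a random pair as in Theorem~\ref{thmTV}, we have $\sup_N\E\,\eta_N(x,y)\to0$ as $n\to\infty$.
\end{lemma}

\subsection{A single vertex}

\begin{lemma}\label{lemVertex}
Let $\lam\in\Y_m$ with $m>n$. Let $c$ be a nonzero integer-valued function on the lower covers of $\lam$, whose positive and negative parts each have sum at most $2$. Then for every $\theta$,
\[
\chi_\lam(\theta)\,\Big|\E_\omega\,e\Big(\theta\sum_\mu c(\mu)o(\mu,\lam)\Big)\Big|\le\eps_m:=Cm^{-0.45},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume that $\lam$ is regular and $|\varphi_\lam(h\theta)|\le1/2$ for $1\le h\le4$, since otherwise $\chi_\lam(\theta)\le(1-2^{-40})^m$. Generate the order at $\lam$ by independent uniform labels $u_\mu\in[0,1]$. Then
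\[
\sum_\mu c(\mu)o(\mu,\lam)=\sum_{\mu}d_{\mu}\,g(u_{\mu}),\qquad\text{where}\quad g(u)=\sum_{\mu'} c(\mu')\one_{u<u_{\mu'}}.
\]
Condition on the labels in the support $S$ of $c$, which has at most four elements. This fixes $g$, which takes values in $\{-2,\dots,2\}$. Let $w_a$ be the measure of $\{g=a\}$. The terms with $\mu\notin S$ are conditionally independent, and
\[
|\E\,e(\theta d_\mu g(u_\mu))|^2=1-2\sum_{a<b}w_aw_b\big(1-\cos(2\pi(b-a)\theta d_\mu)\big).
\]
Our assumption gives $\sum_{\mu\notin S}(1-\cos(2\pi h\theta d_\mu))\ge K_\lam/2-8\ge K_\lam/4$ for $1\le h\le4$. So the conditional expectation has modulus at most $\exp(-\frac14K_\lam\sum_{a<b}w_aw_b)$.

The labels in $S$ cut $[0,1]$ into at most five intervals. Let $\Delta$ be the length of the shortest. Since $g$ is not constant, $\sum_{a<b}w_aw_b\ge w_{\max}(1-w_{\max})\ge\Delta/5$. The length of each interval has density at most $4$, so $\E\,e^{-K_\lam\Delta/20}=O(1/K_\lam)$.
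\end{proof}

\subsection{Pairing the paths}

Let $q\in\{1,2\}$, and fix paths $\gamma=(\gamma_1,\dots,\gamma_q)$ from level $n$ to level $N$. Let $\cN$ be the number of levels in $(n,N]$ at which $\gamma_1$ and $\gamma_2$ meet, with $\cN=0$ if $q=1$.

A \emph{partner} of $\gamma$ is a $q$-tuple of paths $\gamma'$ with the same multiset of starting points, such that $\gamma_i'$ ends where $\gamma_i$ ends. Write $S_l$ and $S_l'$ for the multisets of vertices of $\gamma$ and $\gamma'$ at level $l$, and call $l$ \emph{split} if $S_l\ne S_l'$. Put
\[
W(\gamma,\gamma')=\Big|\E_\omega\prod_{i\le q}z(\gamma_i)\overline{z(\gamma_i')}\Big|\le1 .
\]

\begin{lemma}\label{lemPair}
At most $2^{\cN}$ partners have no split level. The sum of $W(\gamma,\gamma')$ over all other partners is $O(2^{\cN}n^{-0.15})$.
\end{lemma}

\begin{proof}
Given the multisets $S'_l$, we recover $\gamma'$ from the top down. If $S_l'$ consists of two distinct vertices, there is at most one way to continue the two paths to $S'_{l-1}$, since distinct vertices cannot share two lower covers. If it is a double point, there are at most two ways. So a sequence $(S'_l)$ with $j$ split levels comes from at most $2^{\cN+j}$ partners. This proves the first claim.

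For a vertex $\lam$ above level $n$, let $c_\lam(\mu)$ be the number of paths of $\gamma$ that use the edge $\mu\nearrow\lam$, minus the corresponding number for $\gamma'$. Call $\lam$ \emph{unbalanced} if $c_\lam\ne0$. By independence and Lemma~\ref{lemVertex},
\[
W(\gamma,\gamma')\le\prod_{\lam\text{ unbalanced}}\eps_{|\lam|}.
\]
A vertex whose multiplicities in $S_l$ and $S'_l$ differ is unbalanced. Moreover, if level $l$ is split, then level $l+1$ contains an unbalanced vertex.

Fix the set of split levels, and sum over the $S'_l$ from the top down. Consider a maximal run $a,\dots,a+j-1$ of split levels. The level $a+j$ is not split, and it supplies a factor of at most $\eps_a$, which we charge to this run.

Suppose that $j=1$. Every vertex of $S'_a$ lies between a vertex of $S_{a-1}$ and a vertex of $S_{a+1}$, so there are $O(1)$ choices for $S'_a$. Level $a$ has at least two unbalanced vertices. The run therefore contributes $O(\eps_a^3)=O(a^{-1.35})$.

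Suppose that $j\ge2$, and let $l$ be a level of the run. Given $S'_{l+1}$, there are $O(l^{i/2})$ choices for $S_l'$ with exactly $i$ distinct vertices outside $S_l$. These $i$ vertices are unbalanced, and so is at least one vertex of $S_l$. Level $l$ thus contributes
\[
O\Big(\eps_l\sum_{i=0}^2(\eps_l\sqrt l)^i\Big)=O(a^{-0.35}).
\]
The run contributes at most $\eps_a(C'a^{-0.35})^j$, where the absolute constant $C'$ absorbs the factor $2$ for each split level.

Summed over $j\ge1$, the runs starting at $a$ contribute $O(a^{-1.15})$. Summing over all nonempty collections of runs gives at most
\[
2^{\cN}\Big(\prod_{a>n}\big(1+O(a^{-1.15})\big)-1\Big)=O(2^{\cN}n^{-0.15}).\qedhere
\]
\end{proof}

\subsection{Meetings of independent paths}

Let $\gamma_1$ and $\gamma_2$ be independent growth processes started at $x,y\in\Y_n$ and stopped at level $N$. Let $\mathcal R$ be the event that all their vertices above level $n$ are regular.

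\begin{lemma}\label{lemMeet}
Uniformly in $x$, $y$ and $N$, we have $\E[4^{\cN}\one_{\mathcal R}]=O(1)$. If $(x,y)$ is random as in Theorem~\ref{thmTV}, then $\P(\mathcal R,\ \cN\ge1)=O(n^{-1/4})$.
\end{lemma}

\begin{proof}
For $n+24<l\le N$, let $E_l$ be the event that the paths meet at level $l$ and that $\gamma_1$ is regular at level $l-24$. By condition (3), the probability of $E_l$ given both paths up to level $l-24$ is at most $(l-24)^{-2}$.

Let $\cN_a$ count the events $E_l$ with $l\equiv a\pmod{24}$ that occur, and put $D=4^{24}$. Successive conditioning gives
\[
\E D^{\cN_a}\le\prod_{l>n}(1+Dl^{-2})=O(1).
\]
On $\mathcal R$ we have $\cN\le24+\sum_a\cN_a$, so H\"older's inequality gives the first claim.

The events $E_l$ have total probability at most $1/n$. It remains to bound the probability of a meeting at level $n+t$ for $1\le t\le24$. Since $x$ and $y$ both have law $\Pl$, this probability is
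\[
\E\sum_{\lam\in\Y_{n+t}}P(x,\lam)P(y,\lam)\le\E\sum_{\lam\in\Y_{n+t}}P(x,\lam)^2=\E\,P(\lam_n,\lam_{n+t}).
\]
By Lemma~\ref{lemSegment}, the right side is at most $t!\,\tau+O(n^{-1/2}/\tau)$ for any $\tau>0$. Take $\tau=n^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemMoments}]
Expand the square in~\eqref{eqFirst}. By~\eqref{eqCentral}, a pair of paths $\gamma,\gamma'$ from $x$ to $\lam$ has weight $p(\gamma)$. Lemma~\ref{lemPair} with $q=1$ bounds the sum by $(1+O(n^{-0.15}))P(x,\lam)$.

The expansion of~\eqref{eqSecond} runs over endpoints $\lam,\lam'\in\Y_N$ and paths
\[
\gamma_1:x\to\lam,\qquad\gamma_2:y\to\lam',\qquad\gamma_1':y\to\lam,\qquad\gamma_2':x\to\lam' .
\]
Here $\gamma'$ is a partner of $\gamma$, and by~\eqref{eqCentral} the weight is $p(\gamma_1)p(\gamma_2)$. The term vanishes unless $\mathcal R$ holds. If $\cN=0$, the only partner without a split level is $\gamma$ itself, and it occurs in this expansion only when $x=y$. So Lemma~\ref{lemPair} gives~\eqref{eqSecond} with
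\[
\eta_N(x,y)=\E\big[2^{\cN}\one_{\mathcal R}\,(\one_{\cN\ge1}+C''n^{-0.15})\,\big|\,x,y\big]
\]
for an absolute constant $C''$. Lemma~\ref{lemMeet} and the Cauchy--Schwarz inequality give $\E\,\eta_N(x,y)=O(n^{-1/8})$.
\end{proof}

\section{Lebesgue spectrum}\label{secProof}

We first show that the cutoffs have little effect.

\begin{lemma}\label{lemError}
Let $x\in\Y_n$ have law $\Pl$ and be independent of $\omega$. Then $\E\|\Psi^x_N-\psi^x_N\|^2=O(n^{-3/2})$, uniformly in $N$.
\end{lemma}

\begin{proof}
Let $\kappa_m=(1-\chi)M_m\psi^x_{m-1}$ be the part removed at level $m$. Then
\[
\Psi^x_N-\psi^x_N=\sum_{m=n+1}^NM_N\cdots M_{m+1}\kappa_m .
\]
Each step increases the degree of the coordinate at $\lam\in\Y_m$ by at most $201md_\lam$, and $d_\mu\le d_\lam$ when $\mu\nearrow\lam$. By induction, $\psi_m^x(\lam,\cdot)$ and $\kappa_m(\lam,\cdot)$ have degree at most $201m^2d_\lam$. Lemma~\ref{lemOverlap} therefore gives
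\[
\|M_N\cdots M_{m+1}\kappa_m\|^2=O(m^4)\|\kappa_m\|^2 .
\]
By the Cauchy--Schwarz inequality over the lower covers and by~\eqref{eqFirst},
\[
\E_\omega|\kappa_m(\lam,\theta)|^2\le2\sqrt{2m}\,(1-\chi_\lam(\theta))\,P(x,\lam).
\]
The average of $P(x,\lam)$ over $x$ is $\Pl(\lam)$, so Lemma~\ref{lemCutoff} gives $\E\|\kappa_m\|^2=O(m^{-15/2})$. By Minkowski's inequality,
\[
\big(\E\|\Psi^x_N-\psi^x_N\|^2\big)^{1/2}=O\Big(\sum_{m>n}m^{-7/4}\Big)=O(n^{-3/4}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmTV}]
All error terms here are as $n\to\infty$ and are uniform in $N$. Put $G(\theta)=\langle\psi^x_N(\theta),\psi^y_N(\theta)\rangle$ and $r_x=\|\Psi_N^x-\psi_N^x\|$. When $x=y$ we have $\int G=\|\psi^x_N\|^2\ge1-2r_x$. Together with~\eqref{eqSecond} and Lemma~\ref{lemError}, this gives
\[
\E\int_\T|G-\one_{x=y}|^2\,d\theta\le\E\,\eta_N(x,y)+4\,\E\,r_x=o(1).
\]
We also have $\int|\langle\Psi_N^x(\theta),\Psi_N^y(\theta)\rangle-G(\theta)|\,d\theta\le r_x+r_y+r_xr_y$, and the right side has expectation $o(1)$. Hence
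\[
\sup_N\,\E\int_\T\big|\langle\Psi_N^x(\theta),\Psi_N^y(\theta)\rangle-\one_{x=y}\big|\,d\theta=o(1).
\]
Total variation is lower semicontinuous under weak convergence. Letting $N\to\infty$ and using Lemma~\ref{lemWeak} and Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Fix $J\ge1$, and let $x_1,\dots,x_J\in\Y_n$ be independent with law $\Pl$. Put
\[
Z_n(\omega)=\E_{x_1,\dots,x_J}\sum_{i,j\le J}\big\|\sigma_{x_i,x_j}-\one_{i=j}\Leb\big\|_{\TV}.
\]
By~\eqref{eqVK}, the $x_i$ are distinct with probability tending to $1$. So Theorem~\ref{thmTV} gives $\E_\omega Z_n\to0$, and $\liminf_nZ_n=0$ almost surely.

Let $E\subset\T$ be the set on which the absolutely continuous part of $U$ has multiplicity less than $J$, counting multiplicity zero. Let $F(\theta)$ be the $J\times J$ matrix of densities of the absolutely continuous parts of the $\sigma_{x_i,x_j}$. By the spectral theorem, $F(\theta)$ is the Gram matrix of $J$ vectors in a space whose dimension is the multiplicity at $\theta$. So $F(\theta)$ is not invertible for almost every $\theta\in E$, and at such points $\sum_{i,j}|F_{ij}(\theta)-\one_{i=j}|\ge1$.

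Integrating over $E$ and averaging over the $x_i$ gives $\Leb(E)\le Z_n(\omega)$ for every $n$. Hence $E$ is almost surely a null set. Since $J$ was arbitrary, the multiplicity is almost surely infinite at Lebesgue almost every $\theta$.
\end{proof}

\end{document}
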